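\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{wide,label=(\roman*),font=\upshape}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}^1}
\newcommand{\Oka}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Hsh}[3]{\mathsf{H}^{#1}(#2;#3)}
\newcommand{\Rf}[1]{\mathsf{R}^{#1}f_*}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

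\begin{document}
\title[Unobstructedness by restriction to fibers]{Unobstructedness of hyperkähler twistor spaces by restriction to fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total space of every family of irreducible holomorphic symplectic manifolds over the projective line is unobstructed. Brecan, Kirschner, and Schwald proved this when the period map is an embedding. We give a short proof that needs no such hypothesis: the obstruction classes are determined by their restrictions to the fibers, and there they vanish by Bogomolov's theorem. The formula for the number of moduli holds whenever the period map is nonconstant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A compact complex manifold $M$ is \emph{unobstructed} when the base of its semi-universal deformation is smooth. The obstructions to extending a deformation from one order to the next lie in $\Hsh2M{\Theta_M}$, where $\Theta_M$ is the tangent sheaf. They may all vanish although this group does not. By a theorem of Bogomolov \cite{Bog78}, they always vanish for an irreducible holomorphic symplectic (ihs) manifold.

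\subsection{}
This note concerns \emph{families of ihs manifolds} $(X,\CP,f)$, that is, proper holomorphic submersions $f\colon X\to\CP$ all of whose fibers $X_t$ are ihs manifolds. The basic example is the twistor space of a compact irreducible hyperkähler manifold \cite{HKLR}. The canonical bundle of $X$ is nontrivial, so neither Bogomolov's theorem nor its generalization by Tian and Todorov \cite{Tia87,Tod89} applies to $X$ itself. Nevertheless $X$ inherits unobstructedness from the fibers.

\begin{theo}[Unobstructedness theorem]\label{main}
Let $(X,\CP,f)$ be any family of ihs manifolds. Then $X$ is unobstructed.

Suppose in addition that the period map is nonconstant. Put $r=b_2(X_t)$ and $d=-\deg(f_*\Omega^2_{X/\CP})$. Then
\[
d\ge2,\qquad \Hsh0X{\Theta_X}=0,\qquad \dim_\CC\Hsh1X{\Theta_X}=(r-2)(d+1)-3.
\]
\end{theo}

When the period map is an embedding, this is the main theorem of Brecan, Kirschner, and Schwald \cite[Theorem~1.3]{BKS}. A twistor space has $d=2$ and therefore a smooth local moduli space of dimension $3r-9$. Theorem~\ref{main} also covers the pullbacks of a twistor space by branched coverings of $\CP$, whose period maps are not even immersions.

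\subsection{}
The proof in \cite{BKS} constructs the semi-universal deformation of $X$. It extends the family to an open subset of the period domain by gluing Kuranishi families, moves the period curve in the Douady space of that subset, and obtains completeness from a stability theorem for fiber structures. Greb and Schwald \cite{GS} build their moduli theory on this construction. One could replace the extension step by an appeal to Markman's family over the moduli space of marked ihs manifolds \cite{Mar}, but this only transfers the gluing problem to his theorem.

Our argument needs none of these steps. Every first-order deformation of $X$ is given by vector fields that are tangent to the fibers. We extend it, order by order, using only such vector fields. At each stage the obstruction lies in $\Hsh2X{\Theta_{X/\CP}}$. Its restriction to $X_t$ is an obstruction to deforming $X_t$, hence zero. By the Leray sequence the obstruction thus comes from $\Hsh1{\CP}{\Rf1\Theta_{X/\CP}}$, and this group vanishes because $\Rf1\Theta_{X/\CP}$ is globally generated.

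The longer route has its own rewards, namely the extension theorem \cite[Theorem~1.6]{BKS} and a description of the local moduli space of $X$ as a germ of a Douady space. We neither use nor reprove these two results.

\subsection{}
The contribution of this note is the observation that the fibers detect the obstructions. The tools are known. The obstruction calculus goes back to Kodaira and Spencer \cite{KS58}. Comparing two deformation problems through a map that is injective on obstruction spaces is a standard method \cite{FM98}, \cite[\S2]{Man}, and Proposition~\ref{criterion} is an instance of it. The reduction to vector fields along the fibers is the first-order part of the stability theorems of Kodaira and Horikawa \cite{Kod63,Hor76}. Ran \cite[Theorem~2.5]{Ran92} treats deformations of a submersion $X\to Y$ with fixed target by $T^1$-lifting. He assumes that $K_X$ or $K_{X/Y}$ is trivial, which fails here when $d>0$. Finally, our cohomological computation is a shortened form of the one in \cite[\S5]{BKS}, and the signature argument excluding $d=1$ is that of \cite[Lemma~3.9]{BKS}. We give both in full, so that no result of \cite{BKS} is assumed.

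\subsection{Outline of the paper}
Section~\ref{conventions} fixes notation and states the classical theorems that we use. Section~\ref{obstructions} reviews obstruction classes. Theorem~\ref{main} is proved in Section~\ref{proof}, with the help of cohomological facts that are established, independently, in Section~\ref{cohomology}.

\section{Conventions, notation, classical results}\label{conventions}

\subsection{}\label{kuranishi}
Every compact complex manifold $M$ has a \emph{semi-universal} deformation over a germ of a complex space $(B,0)$ \cite{Kur62,Gra74}. This means that every deformation of $M$ over a germ, reduced or not, is a pullback of it, and that its Kodaira--Spencer map $\kappa\colon\mathsf T_0B\to\Hsh1M{\Theta_M}$ is bijective. The germ $(B,0)$ is unique up to isomorphism, and $M$ is called \emph{unobstructed} if it is smooth.

\subsection{}\label{ihs}
An \emph{ihs manifold} is a simply connected compact Kähler manifold $M$ for which $\Hsh0M{\Omega^2_M}$ is a line spanned by a symplectic form $\sigma$. In particular $\Theta_M\cong\Omega^1_M$, and $\Hsh0M{\Theta_M}$ and $\Hsh1M{\Oka_M}$ vanish. Bogomolov's theorem states that $M$ is unobstructed \cite{Bog78}; see also \cite[771--772]{Bea83} and \cite{Tia87,Tod89}.

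The group $\Hsh2M\ZZ$ carries the Beauville--Bogomolov form $\bil\cdot\cdot$. This is a symmetric bilinear form of signature $(3,b_2(M)-3)$, locally constant in families, such that $\bil\sigma{\bar\sigma}>0$ and $\sigma^\perp=\mathsf H^{2,0}(M)\oplus\mathsf H^{1,1}(M)$ \cite[\S8]{Bea83}.

\subsection{}\label{grauert}
Let $f\colon X\to\CP$ be a proper holomorphic submersion and $\sG$ a vector bundle on $X$. By Grauert's theorems \cite{Gra60} the sheaf $\Rf q\sG$ is coherent, and if the dimension of $\Hsh q{X_t}{\sG|_{X_t}}$ does not depend on $t$, then $\Rf q\sG$ is a vector bundle whose fiber at $t$ is identified with $\Hsh q{X_t}{\sG|_{X_t}}$ by restriction. As the base is a curve, the Leray spectral sequence reduces to exact sequences
\begin{equation}\label{leray}
0\to\Hsh1{\CP}{\Rf{q-1}\sG}\to\Hsh qX\sG\to\Hsh0{\CP}{\Rf q\sG}\to0.
\end{equation}

\subsection{}\label{hodge}
Let $(X,\CP,f)$ be a family of ihs manifolds. Because $\CP$ is simply connected, we can choose a \emph{marking}, that is, an isometric trivialization of the local system $\Rf2\ZZ$ with fiber a lattice $\Lambda$. Because the fibers are Kähler, their Hodge numbers are constant, and their Hodge filtrations form holomorphic subbundles $\sF^p$ of $\Lambda_\CC\otimes\Oka_{\CP}$ with $\sF^p/\sF^{p+1}\cong\Rf{2-p}\Omega^p_{X/\CP}$; see \cite[Proposition~9.20 and \S10.2]{Voi02} and \cite[251]{PS08}. Put $\sL\coloneqq\sF^2$. Then $\sF^1=\sL^\perp$ by (\ref{ihs}), so that
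\begin{equation}\label{hodge bundles}
f_*\Omega^2_{X/\CP}\cong\sL\qquad\text{and}\qquad\Rf1\Omega^1_{X/\CP}\cong\sL^\perp/\sL.
\end{equation}
The \emph{period map} $h$ sends $t$ to the fiber of $\sL$ at $t$. It is a holomorphic map from $\CP$ to the period domain
\[
\mathsf D_\Lambda=\{\CC x\in\mathbb P(\Lambda_\CC)\mid\bil xx=0,\ \bil x{\bar x}>0\},
\]
and $\sL=h^*\Oka(-1)$. Thus $d=-\deg\sL$ is the degree of $h$.

\section{Obstruction classes}\label{obstructions}

\subsection{Overview}
We recall how to extend a deformation of a compact complex manifold $M$ by one order. This is textbook material. We spell it out because we need to see that the obstruction cocycle can be restricted to a fiber.

\subsection{}\label{central}
Put $A_n\coloneqq\CC[s]/(s^{n+1})$ and let $S_n$ be the one-point complex space with local ring $A_n$. Fix a finite cover $(U_i)$ of $M$ by Stein open sets. Alternating \v Cech cochains on this cover compute the cohomology of every coherent sheaf.

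By the Leibniz rule, the $A_{n+1}$-algebra automorphisms of $\Oka_U\otimes A_{n+1}$ that are the identity modulo $s^{n+1}$ are exactly the maps $1+s^{n+1}\eta$, where $\eta$ is a holomorphic vector field on the open set $U$. They commute with all automorphisms that are the identity modulo $s$.

\begin{defi}
A \emph{gluing datum} $\xi$ of order $n\ge1$ consists of polynomials
\[
\xi_{ij}=-\xi_{ji}=s\,\xi^{(1)}_{ij}+\dots+s^n\xi^{(n)}_{ij},\qquad \xi^{(\nu)}_{ij}\in\Theta_M(U_i\cap U_j),
\]
such that the operators $g_{ij}\coloneqq\exp(\xi_{ij})$ satisfy $g_{ij}g_{jk}g_{ki}\equiv1$ modulo $s^{n+1}$.
\end{defi}

The $g_{ij}$ glue the sheaves $\Oka_{U_i}\otimes A_n$ to the structure sheaf of a deformation $M_\xi$ of $M$ over $S_n$. Its Kodaira--Spencer class is $[\xi^{(1)}]\in\Hsh1M{\Theta_M}$. A gluing datum of order $1$ is the same thing as a $1$-cocycle of $\Theta_M$.

\subsection{}\label{cocycle}
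Let $\xi$ be a gluing datum of order $n$, and compute modulo $s^{n+2}$. By (\ref{central}) there are unique vector fields $c_{ijk}$ such that
\begin{equation}\label{def c}
g_{ij}g_{jk}g_{ki}=1+s^{n+1}c_{ijk}.
\end{equation}
The right-hand side commutes with all the $g$'s. Hence $c_{ijk}$ is alternating in its indices, and the two ways of bracketing $g_{ij}g_{jk}g_{kl}$ give $c_{ijk}+c_{ikl}=c_{jkl}+c_{ijl}$. We call the $2$-cocycle $c(\xi)\coloneqq(c_{ijk})$ the \emph{obstruction} of $\xi$.

For a $1$-cochain $\eta$ of $\Theta_M$, the operators
$g'_{ij}\coloneqq\exp(\xi_{ij}+s^{n+1}\eta_{ij})=g_{ij}(1+s^{n+1}\eta_{ij})$
satisfy
\begin{equation}\label{change}
g'_{ij}g'_{jk}g'_{ki}=1+s^{n+1}\bigl(c(\xi)+\delta\eta\bigr)_{ijk}.
\end{equation}
So $\xi+s^{n+1}\eta$ is a gluing datum of order $n+1$ if and only if $c(\xi)+\delta\eta=0$.

\begin{lemm}\label{jets}
Let $M$ be a compact complex manifold with a finite Stein cover.
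\begin{enumerate}
\item\label{necessary} If $M$ is unobstructed, then $c(\xi)$ is a coboundary for every gluing datum $\xi$.
\item\label{sufficient} Suppose that for all $\alpha\in\Hsh1M{\Theta_M}$ and $n\ge1$ there is a gluing datum $\xi$ of order $n$ with $[\xi^{(1)}]=\alpha$. Then $M$ is unobstructed.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $(B,0)$ and $\kappa$ be as in (\ref{kuranishi}).

Item~\ref{necessary}. Let $n$ be the order of $\xi$. The deformation $M_\xi$ is induced by a map $S_n\to B$, which extends to $S_{n+1}$ because $B$ is smooth. Thus $M_\xi$ extends to a deformation $M'$ over $S_{n+1}$. The given trivialization of $M_\xi$ on $U_i$ extends to $M'$. Indeed, it extends locally by lifting coordinates, two local extensions differ by a vector field as in (\ref{central}), and $\Hsh1{U_i}{\Theta_M}=0$. The resulting transition maps of $M'$ agree with the $g_{ij}$ modulo $s^{n+1}$, so they have the form $g_{ij}(1+s^{n+1}\eta_{ij})$. Now \eqref{change} gives $c(\xi)=-\delta\eta$.

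Item~\ref{sufficient}. Embed the germ $B$ in its tangent space $\mathsf T_0B$. If $B$ is not smooth, its ideal contains a power series $p\ne0$. Let $p_n$ be the nonzero homogeneous part of $p$ of lowest degree $n$, and choose $v\in\mathsf T_0B$ with $p_n(v)\neq0$. Take a gluing datum $\xi$ of order $n$ with $[\xi^{(1)}]=\kappa(v)$. Then $M_\xi$ is induced by a map $\gamma\colon S_n\to B$, and $\gamma\equiv sv$ modulo $s^2$ because $\kappa$ is injective. Hence $0=p(\gamma)=p_n(v)s^n$ in $A_n$, a contradiction.
\end{proof}

\section{Proof of the unobstructedness theorem}\label{proof}

\begin{prop}\label{criterion}
Let $f\colon X\to Y$ be a surjective holomorphic submersion of compact complex manifolds. Assume that
\begin{enumerate}[label=\alph*)]
\item\label{fibers} every fiber $X_t$ is unobstructed,
\item\label{onto} the map $\Hsh1X{\Theta_{X/Y}}\to\Hsh1X{\Theta_X}$ is surjective, and
\item\label{into} the restriction map $\Hsh2X{\Theta_{X/Y}}\to\prod_{t\in Y}\Hsh2{X_t}{\Theta_{X_t}}$ is injective.
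\end{enumerate}
Then $X$ is unobstructed.
\end{prop}

\begin{proof}
Fix a finite Stein cover $(U_i)$ of $X$. It induces a Stein cover $(U_i\cap X_t)$ of each fiber. Call a gluing datum for $X$ \emph{vertical} if its coefficients are sections of $\Theta_{X/Y}$. By \ref{onto}, every class in $\Hsh1X{\Theta_X}$ comes from a vertical gluing datum of order $1$. In view of Lemma~\ref{jets}\,\ref{sufficient}, it suffices to extend any vertical gluing datum $\xi$ of order $n$ to a vertical one of order $n+1$.

The operators $g_{ij}=\exp(\xi_{ij})$ fix all local functions pulled back from $Y$. By \eqref{def c} the vector fields $c_{ijk}$ annihilate these functions, so $c(\xi)$ is a cocycle of $\Theta_{X/Y}$.

Let $t\in Y$. A section $\theta$ of $\Theta_{X/Y}$ is tangent to $X_t$, and $(\theta u)|_{X_t}=\theta|_{X_t}(u|_{X_t})$ for every local holomorphic function $u$ on $X$. We may therefore restrict \eqref{def c} to the fiber. This shows that $\xi|_{X_t}$ is a gluing datum for $X_t$ and that
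\[
c(\xi)|_{X_t}=c(\xi|_{X_t}).
\]
The right-hand side is a coboundary by \ref{fibers} and Lemma~\ref{jets}\,\ref{necessary}. As this holds for all $t$, assumption \ref{into} provides a $1$-cochain $\eta$ of $\Theta_{X/Y}$ with $c(\xi)+\delta\eta=0$. By (\ref{cocycle}), $\xi+s^{n+1}\eta$ is the required extension.
\end{proof}

\subsection{Proof of Theorem \ref*{main}}
We apply Proposition~\ref{criterion} to $f\colon X\to\CP$. Assumption \ref{fibers} is Bogomolov's theorem (\ref{ihs}). Assumptions \ref{onto} and \ref{into} hold by items \ref{sequence} and \ref{detect} of Proposition~\ref{groups} below. Hence $X$ is unobstructed.

If the period map is nonconstant, then $d\ge2$ and $\Hsh0X{\Theta_X}=0$ by Proposition~\ref{nonconstant}. Items \ref{count} and \ref{sequence} of Proposition~\ref{groups} then yield
\[
\dim\Hsh1X{\Theta_X}=\dim\Hsh1X{\Theta_{X/\CP}}-\dim\Hsh0{\CP}{\Theta_{\CP}}=(r-2)(d+1)-3.
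\]
This completes the proof.\qed

\section{Cohomology of the relative tangent sheaf}\label{cohomology}

\subsection{}\label{bundles}
Let $(X,\CP,f)$ be a family of ihs manifolds, with $\Lambda$, $\sL$, $h$, and $d$ as in (\ref{hodge}), and let $r$ be the rank of $\Lambda$. The dimension of $\Hsh q{X_t}{\Theta_{X_t}}$ is the Hodge number $\mathsf h^{1,q}(X_t)$, which is independent of $t$. By (\ref{grauert}), each $\Rf q\Theta_{X/\CP}$ is a vector bundle with fibers $\Hsh q{X_t}{\Theta_{X_t}}$. In particular $f_*\Theta_{X/\CP}=0$.

\begin{lemm}\label{generated}
The bundle $\sE\coloneqq\Rf1\Theta_{X/\CP}$ is globally generated, of rank $r-2$ and degree $(r-2)d$.
\end{lemm}

\begin{proof}
On each fiber, the image of the evaluation map $f^*\sL\to\Omega^2_{X/\CP}$ is spanned by a symplectic form. Contraction is therefore an isomorphism $\Theta_{X/\CP}\otimes f^*\sL\to\Omega^1_{X/\CP}$. By the projection formula and \eqref{hodge bundles},
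\[
\sE\cong\sHom(\sL,\sL^\perp/\sL).
\]
The bundle $\sL^\perp/\sL$ has rank $r-2$. It inherits a nondegenerate bilinear form, so its degree is $0$. This gives the rank and the degree of $\sE$.

Global generation reflects the homogeneity of the quadric $\bil xx=0$. Let $x$ span the fiber of $\sL$ at $t$, and let $y\in x^\perp$. Choose $z\in\Lambda_\CC$ with $\bil zx=1$ and define an endomorphism $a$ of $\Lambda_\CC$ by
\[
a(u)=\bil zu\,y-\bil yu\,z.
\]
Since $\bil{a(u)}u=0$ for all $u$, it maps $\sL$ into $\sL^\perp$ and so defines a global section of $\sE$. Since $a(x)=y$ and $y$ was arbitrary, these sections span the fiber of $\sE$ at $t$.
\end{proof}

\begin{prop}\label{groups}
For every family of ihs manifolds $(X,\CP,f)$ the following hold.
\begin{enumerate}
\item\label{count} $\dim\Hsh1X{\Theta_{X/\CP}}=(r-2)(d+1)$.
\item\label{detect} A class in $\Hsh2X{\Theta_{X/\CP}}$ that restricts to zero on every fiber is zero.
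\item\label{sequence} There is an exact sequence
\[
0\to\Hsh0X{\Theta_X}\to\Hsh0{\CP}{\Theta_{\CP}}\to\Hsh1X{\Theta_{X/\CP}}\to\Hsh1X{\Theta_X}\to0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{generated}, $\sE$ is a quotient of a trivial bundle on $\CP$. Hence $\Hsh1{\CP}\sE=0$, and $\dim\Hsh0{\CP}\sE=(r-2)(d+1)$ by the Riemann--Roch theorem. As $f_*\Theta_{X/\CP}=0$, the sequences \eqref{leray} give isomorphisms
\[
\Hsh1X{\Theta_{X/\CP}}\cong\Hsh0{\CP}\sE,\qquad
\Hsh2X{\Theta_{X/\CP}}\cong\Hsh0{\CP}{\Rf2\Theta_{X/\CP}}.
\]
The first proves \ref{count}. By (\ref{bundles}), the second turns a class into a section of a vector bundle whose value at $t$ is the restriction of the class to $X_t$. This proves \ref{detect}.

Next, $f_*\Oka_X=\Oka_{\CP}$ and $\Rf1\Oka_X=0$ by (\ref{ihs}) and (\ref{grauert}). The projection formula and \eqref{leray} show that $\Hsh0X{f^*\Theta_{\CP}}\cong\Hsh0{\CP}{\Theta_{\CP}}$ and $\Hsh1X{f^*\Theta_{\CP}}\cong\Hsh1{\CP}{\Theta_{\CP}}=0$. Also $\Hsh0X{\Theta_{X/\CP}}=0$. So \ref{sequence} is the cohomology sequence of
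\[
0\to\Theta_{X/\CP}\to\Theta_X\to f^*\Theta_{\CP}\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{nonconstant}
If $h$ is nonconstant, then $d\ge2$ and $\Hsh0X{\Theta_X}=0$.
\end{prop}

\begin{proof}
The degree $d$ of $h$ is positive. If $d=1$, then $h(\CP)=\mathbb P(W)$ for a plane $W\subseteq\Lambda_\CC$. By the definition of $\mathsf D_\Lambda$, the plane $W$ is isotropic, and the Hermitian form $\bil x{\bar y}$ is positive definite on $W$ and on $\overline W$. Isotropy means that $W$ and $\overline W$ are orthogonal for this Hermitian form. They thus span a positive definite subspace of dimension $4$, contrary to the signature being $(3,r-3)$. Hence $d\ge2$.

Let $v\in\Hsh0X{\Theta_X}$ and let $w$ be its image in $\Hsh0{\CP}{\Theta_{\CP}}$. The flow of $v$ covers the flow $(\phi_\tau)_{\tau\in\CC}$ of $w$, so it restricts to biholomorphisms $X_t\to X_{\phi_\tau(t)}$. Through the marking these induce automorphisms of $\Lambda$, which depend continuously on $\tau$ and therefore equal the identity. Since biholomorphisms preserve $\mathsf H^{2,0}$, we obtain $h\circ\phi_\tau=h$ for all $\tau$. The fibers of $h$ are finite, so the flow $(\phi_\tau)$ is trivial and $w=0$. By Proposition~\ref{groups}\,\ref{sequence}, $v=0$.
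\end{proof}

\end{document}
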